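\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}

\title{How much to remember about an open quantum system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An observer monitors the environment of a $D$-level quantum system and wants to know its pure state at all times, using a classical memory with as few states as possible.
A parameter count due to Karasik and Wiseman predicts that generically $(D-1)^2+1$ states are needed, against $D$ for a classical system.
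I prove this lower bound in every dimension, for almost every system with at least two decoherence channels.
With at least $D$ channels, the bound is attained on an open set of systems.
For random dissipative systems with at least order $D^2$ channels, the memory is of order $D^2$ with high probability.
The constructions resemble the confirmation policies that are optimal for a decision maker who learns about a changing state.
\end{abstract}

\section{Introduction}

Following a system that changes at random takes memory.
If the system is classical and has $D$ configurations, a memory with $D$ states is enough.
A quantum system with $D$ levels has a continuum of pure states, and the ones it visits depend on how its environment is measured.
A well-chosen measurement can sometimes confine it to finitely many.
Two questions follow: how many states \emph{must} the observer allow for, and when is that number \emph{enough}?

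Take an atom whose emitted light is mixed with a reference beam and then detected.
The observer may reset the beam after each click.
If the atom has two levels, she can always make it jump between just two states \citep{KW}.
If it has three, counting unknowns and equations suggests that she needs five.
In general the count gives $(D-1)^2+1$, and so predicts a quadratic gap between quantum and classical tracking.
\citet{WW} list the reliability of this count among the three main open questions on the subject, and it is the one they leave as a conjecture.

This paper proves the quadratic gap and shows that the predicted threshold is exact whenever there are at least $D$ decoherence channels.
Section~\ref{s:model} sets up the problem.

My first result is the lower bound (Section~\ref{s:lower}).
With two or more channels, almost every system needs at least $(D-1)^2+1$ memory states (Theorem~\ref{t:lower}).
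Tracking a generic register of $q\ge2$ qubits therefore takes at least $2q$ classical bits.

Second, I show that the bound cannot be improved (Section~\ref{s:upper}).
With $D$ or more channels, an open set of systems can be tracked with exactly $(D-1)^2+1$ states (Theorem~\ref{t:sharp}).
The construction has a two-point analogue in \citet{B}.
When beliefs drift straight toward an invariant point, any finite splitting of that point can be sustained forever, by signals that confirm the current belief until a jump occurs.

Third, I show that quadratic memory is typical (Section~\ref{s:typical}).
For a random dissipative system with at least $\varepsilon D^2$ channels, the minimal number of states is of order $D^2$ with probability tending to one (Theorem~\ref{t:random}).

Section~\ref{s:example} works out the five states for three levels, and Section~\ref{s:discussion} states which cases remain open.

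\subsection*{Related Literature}

\citet{WV} characterize the ensembles of pure states that monitoring can realize.
\citet{KW} solve the two-level case and propose the count.
The closest work is \citet{WW}.
Using computer algebra, they exhibit master equations that need more than $D$ states, and others that need more than $(D-1)^2+1$.
They also refine the count, raising the threshold when channels are few, and test it numerically for $D=3$.
Symmetries can lower the threshold \citep{WWsym}.
I know of no earlier proof of a generic lower bound that is superlinear in $D$, or of a matching construction for general $D$.

\citet{B} studies costly learning about a binary Markov state.
His Theorem~5 bounds the long-run value by a static concavification and attains the bound with a two-point jump process.
Like my constructions, the second step turns dynamic feasibility into a static convex condition.
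The qubit scheme of \citet{KW} is an earlier process of the same form, and renewal chains play a similar role in dynamic persuasion \citep{RSV,LS}.

Several tools are borrowed.
The root counting behind Theorem~\ref{t:lower} is close to the construction of subspaces without product vectors in \citet{P} and to the complement property in phase retrieval \citep{BCE}.
Condition (a) in Proposition~\ref{p:config} is conditioned invariance from linear control \citep{BM}.
Lemma~\ref{l:normal} is the standard Perron--Frobenius normalization of a positive map \citep{EH}.
The proof of Theorem~\ref{t:random} uses a block form of the decomposition of diagonally dominant matrices \citep{BCPT}.

\section{Model}\label{s:model}

\paragraph{System and dynamics}
The system has Hilbert space $\C^D$, with $D\ge2$.
Given $D\times D$ matrices $G$ and $c=(c_1,\dots,c_L)$, define the linear map
\[
M_{G,c}(X):=GX+XG^\dagger+\sum_{l=1}^L c_lXc_l^\dagger .
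\]
A \textbf{Lindbladian} with $L$ channels is a map $\LL=M_{G,c}$ with $G=-iH-\frac12\sum_l c_l^\dagger c_l$ and $H$ Hermitian.
Equivalently, $G+G^\dagger+\sum_l c_l^\dagger c_l=0$.
An unobserved state evolves by $\dot\rho=\LL\rho$.

The words ``open'' and ``almost every'' refer to the real vector space $\Theta_L$ of pairs $(H,c)$.
Requiring the $c_l$ to be traceless would not affect statements on $\Theta_L$, since adding a scalar to $c_l$ can be offset by a change in $H$.
Call $(G,c)$ \emph{irreducible} if these matrices have no common invariant subspace other than $0$ and $\C^D$.
An irreducible Lindbladian has a unique steady state, which has full rank.

\paragraph{Monitoring and ensembles}
A pure state is a rank-one orthogonal projection.
I take the criterion of \citet{WV} for realizability by monitoring as the definition.

\begin{definition}
An \emph{ensemble} for $\LL$ is a finite nonempty set $S$ of pure states for which there are rates $\kappa(P,Q)\ge0$ with
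\begin{equation}\label{e:PR}\tag{PR}
\LL P=\sum_{Q\in S}\kappa(P,Q)\,(Q-P)\qquad\text{for all }P\in S.
\end{equation}
\end{definition}

Under the corresponding measurement, the state stays at $P$ between clicks and jumps to $Q$ at rate $\kappa(P,Q)$.
The observer only stores the current element of $S$.

\paragraph{The tracking problem}
Let $K(\LL)$ be the smallest size of an ensemble, with $K(\LL)=\infty$ if there is none.
For $k$ states, \eqref{e:PR} has $k(D^2-1)$ real equations in $k(2D-2)+k(k-1)$ unknowns.
There are at least as many unknowns as equations exactly when $k\ge N$, where
\[
N:=(D-1)^2+1.
\]
\citet{WW} read the count as making two predictions, their Q3a and Q3b.
Below the threshold, ensembles should exist only for a null set of systems.
At the threshold, they should exist for a set of positive measure.

\section{Characterization of the minimal memory}

The count proves neither prediction.
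Near the threshold there are about $D^4$ equations, while $\Theta_L$ has dimension of order $LD^2$.
For small $L$ the equations therefore cannot be perturbed independently.
Moreover, a solution is useful only if its rates are real and nonnegative.

\subsection{The lower bound}\label{s:lower}

\paragraph{Intuitive derivation}
By \eqref{e:PR}, the span of an ensemble is invariant under $\LL$.
So it suffices to show that no small invariant subspace contains a matrix of rank one.

\begin{definition}
A complex-linear map $M$ on $D\times D$ matrices is \emph{spreading} if $X,MX,\dots,M^{N-1}X$ are linearly independent for every $X$ of rank one.
\end{definition}

Failure to be spreading is an algebraic condition, so one example rules it out for almost all parameters.
The example may even be unphysical.
I identify matrices with polynomials modulo $z^{D^2}-z$ and let $M$ be multiplication by $z$.
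Rank-one matrices become products $x(z)y(z^D)$, where $x$ and $y$ have degree less than $D$.
Such a product vanishes at no more than $2D-2$ of the $D^2$ eigenvalues, and $D^2-(2D-2)=N$.
Multiplication by $z$ adds one to a two-digit exponent in base $D$, and its two carry rules need only two channels.

\paragraph{Formal result}

\begin{theorem}\label{t:lower}
Let $D\ge2$ and $L\ge2$.
Outside a proper real algebraic subset of $\Theta_L$, every Lindbladian is spreading and satisfies
\[
K(\LL)\ge(D-1)^2+1.
\]
If $L\ge3$, the same holds for each fixed $H$ and all $c$ outside a proper real algebraic set.
\end{theorem}

The exceptional sets are closed, nowhere dense and null.
The proof is in Appendix~\ref{a:lower}.

\subsection{Attaining the bound}\label{s:upper}

\paragraph{Confirmation policies}
Suppose the drift is $\LL X=\lambda(\tr(X)\rho-X)$, so that every state moves straight toward $\rho$.
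Then any decomposition $\rho=\sum_j\pi_jP_j$ into pure states is an ensemble, with rates $\kappa(P_k,P_j)=\lambda\pi_j$.
For two beliefs about a binary state, these are the rates in Theorem~5 of \citet{B}.
All of them are positive, so positivity survives small perturbations.

This drift has two defects.
It uses $D^2-1$ channels, and its spectrum is so degenerate that a perturbation can destroy the invariant subspace spanned by the $P_j$.

I fix the first defect by renewing at a state-dependent rate, through the map $X\mapsto\langle b,Xb\rangle\rho$ for a fixed vector $b$.
This needs only $D$ channels.
I fix the second by adding a small correction that separates the spectrum on the span of the $P_j$ from the rest.
With $D$ channels the available corrections are limited, so the states must be chosen to suit them.

\paragraph{Choosing the states}
Let $n=D-1$, and let $\HH_n$ be the real space of Hermitian matrices indexed by $0,\dots,n$.
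Write vectors and matrices as polynomials:
\[
\phi(z)=\sum_j\phi_jz^j,\qquad X(z,w)=\sum_{j,k}X_{jk}z^jw^k .
\]
Then $\phi\phi^\dagger$ takes the value $\phi(a)\overline{\phi(a')}$ at $(z,w)=(a,\overline{a'})$.
The subspace $\HH_{n-1}\subset\HH_n$ consists of the matrices whose last row and column vanish.
Monic polynomials of degree $n$ form a real affine space of dimension $2n$.

Given a linear map $\Lambda:\HH_n\to\R^{2n}$, call a monic $\phi$ of degree $n$ a \emph{regular zero} of $\Lambda$ if the map $\psi\mapsto\Lambda(\psi\psi^\dagger)$ on that affine space vanishes at $\phi$ and has invertible differential there.

\begin{proposition}\label{p:config}
For every $n\ge2$ there are a linear map $\Lambda:\HH_n\to\R^{2n}$ and a real $2n\times2n$ matrix $R$ such that:
\begin{enumerate}
\item[(a)] $\Lambda((z+w)X)=R\Lambda(X)$ for all $X\in\HH_{n-1}$;
\item[(b)] $\Lambda(\HH_{n-1})=\R^{2n}$;
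\item[(c)] $\ker\Lambda$ has a basis $\phi_j\phi_j^\dagger$, $j=1,\dots,n^2+1$, where each $\phi_j$ is a regular zero of $\Lambda$.
\end{enumerate}
\end{proposition}

Conditions (a) and (b) allow a correction with $D$ channels to preserve $\ker\Lambda$.
Condition (c) ensures that every nearby subspace of the same dimension is again spanned by pure states.

\begin{theorem}\label{t:sharp}
Let $D\ge3$ and $L\ge D$.
There is a nonempty open subset of $\Theta_L$, consisting of irreducible Lindbladians, on which
\[
K(\LL)=(D-1)^2+1.
\]
Consequently, the set $\{K\le k\}$ has positive measure if and only if $k\ge(D-1)^2+1$.
\end{theorem}

The proofs are in Appendices~\ref{a:config} and~\ref{a:sharp}.
For $D=2$, attainment is the theorem of \citet{KW}.

\section{Memory of a typical system}\label{s:typical}

The open set in Theorem~\ref{t:sharp} may be small, so it does not tell us what a random system requires.
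Let $H=0$, and let the entries of $c_1,\dots,c_L$ be independent centered circular complex Gaussians of variance $1/(LD)$.
This is a version of the usual model of a random dissipative system \citep{DLTCZ}.
It includes the maximal number $L=D^2-1$ of independent channels.

\begin{theorem}\label{t:random}
For every $\varepsilon>0$ there are $C,a,D_0>0$ with the following property.
If $D\ge D_0$ and $L\ge\varepsilon D^2$, then with probability at least $1-e^{-aD}$,
\[
(D-1)^2+1\le K(\LL)\le CD^2 .
\]
\end{theorem}

On average, such a system drifts straight toward $I/D$.
The random deviation from that drift has off-diagonal entries of order $D^{-2}$, so each row sums to the same order as its diagonal entry.
I group the levels into blocks of a large fixed size $k$.
Cancellation within blocks reduces the relevant row sums by a factor of order $\sqrt k$.
The deviation can then be absorbed by states supported on two blocks, and a bounded number of states for each pair of blocks is enough.
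The proof is in Appendix~\ref{a:random}.

\section{Three levels: an illustrative example}\label{s:example}

For $D=3$ the threshold is five.
Write monic quadratics as vectors $\phi=(u,1)$ with $u\in\C^2$, and take
\[
u=(0,0),\quad(1,0),\quad(0,1),\quad(i,i),\quad(i,-1).
\]
These points are affinely independent in $\C^2\cong\R^4$.
The last column of $\phi\phi^\dagger$ is $\phi$, so the five matrices $\phi\phi^\dagger$ form a basis of a complement $E$ of $\HH_1$ in $\HH_2$.
Let $\Lambda$ be the projection onto $\HH_1\cong\R^4$ along $E$.
Condition (b) holds, and (a) defines $R$ because $\Lambda$ is bijective on $\HH_1$.

We have $\Lambda(\phi\phi^\dagger)=uu^\dagger-\ell(u)$, where $\ell$ is the real affine map that agrees with $uu^\dagger$ at the five points.
With $u=(x_0+iy_0,\,x_1+iy_1)$, its four real coordinates are
\begin{align*}
f_1&=x_0^2+y_0^2-x_0-y_0, & f_2&=x_1^2+y_1^2-x_1-2y_0+y_1,\\
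f_3&=x_0x_1+y_0y_1-y_1, & f_4&=y_0x_1-x_0y_1+y_0-y_1 .
\end{align*}
At the five points, the Jacobian determinant in $(x_0,y_0,x_1,y_1)$ equals $-1$, $4$, $3$, $-2$ and $-2$.
So (c) holds, which proves Proposition~\ref{p:config} for $n=2$.

After an invertible linear change of coordinates, small deformations of these five states track an open set of three-level systems.
By contrast, a classical random walk on three levels needs three states, and Theorem~\ref{t:lower} shows that almost every small quantum perturbation of it needs at least five.

\section{Extensions and Discussion}\label{s:discussion}

\paragraph{Few channels}
The count that gives $N$ allows every transition between states, which for an irreducible system requires $L\ge D-1$.
For $D\ge3$, Theorem~\ref{t:lower} covers this whole range.
Theorem~\ref{t:sharp} covers all of it except $L=D-1$, where I do not know whether $N$ is attained on an open set.
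I do not treat $L=1$, the higher thresholds that \citet{WW} predict for $L<D-1$, or systems constrained by symmetry.

\paragraph{Hamiltonians}
Theorem~\ref{t:random} assumes $H=0$.
Its upper bound also holds if the stacked matrix $c$ is a uniformly random isometry and $H$ is fixed with $\|H\|\le\alpha/D$, the constants then depending on $\alpha$ too.
The proof is the same, with an eigenbasis of $H$ and $B=-iDH$ in Appendix~\ref{a:random}.
I make no claim for stronger Hamiltonians, and none of the theorems gives an upper bound valid for every system.

\paragraph{Conclusion}
Tracking a generic quantum system exactly takes at least quadratically many memory states.
With enough channels, the predicted threshold is exact and its order of magnitude is typical.
The best constant in Theorem~\ref{t:random} remains to be determined.

\appendix
\section*{Appendix}

\section{Preliminaries}

It is convenient to drop trace preservation and restore it at the end.
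Call a finite nonempty set $S$ of rank-one positive semidefinite matrices \emph{sustained} by $M$ if
\[
MP\in\cone(S)+\R P\qquad\text{for all }P\in S,
\]
where $\cone$ denotes nonnegative combinations.
Rescaling the elements of $S$ does not affect this property.
If $M$ is a Lindbladian, then $\tr MP=0$, so a sustained set normalized to trace one satisfies \eqref{e:PR}.

For $A$ positive definite and $\mu$ real, consider the change of parameters
\begin{equation}\label{e:change}
(G,c_l)\longmapsto\bigl(AGA^{-1}-\tfrac\mu2I,\;Ac_lA^{-1}\bigr).
\end{equation}
It is a homeomorphism, and it replaces $M_{G,c}$ by $X\mapsto A\,M_{G,c}(A^{-1}XA^{-1})A-\mu X$.
Hence it preserves irreducibility, spreading, and the existence of a sustained set of a given size.

\begin{lemma}\label{l:normal}
For $L\ge1$, irreducible tuples $(G,c)$ form an open dense set.
Each is mapped to the parameters of a Lindbladian by some change \eqref{e:change}.
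\end{lemma}

\begin{proof}
Reducible tuples form a closed set because Grassmannians are compact.
A tuple is irreducible if $G$ has distinct eigenvalues and $c_1$ has no zero entry in an eigenbasis of $G$.
This gives density.

Let $M^*Y=G^\dagger Y+YG+\sum_lc_l^\dagger Yc_l$.
By the Lie product formula, $e^{sM^*}$ preserves positive semidefiniteness for $s\ge0$.
So does its Laplace transform $(\lambda-M^*)^{-1}$ for large $\lambda$.
Brouwer's theorem, applied to this map normalized by the trace, gives a nonzero $Y\succeq0$ with $M^*Y=\mu Y$ and $\mu$ real.

If $Yx=0$, then $0=\langle x,(M^*Y)x\rangle=\sum_l\langle c_lx,Yc_lx\rangle$, so $Yc_lx=0$ for all $l$.
Then $0=(M^*Y)x=YGx$.
Thus $\ker Y$ is a common invariant subspace, and it must be zero.
Put $A=Y^{1/2}$.
Multiplying $M^*Y=\mu Y$ by $A^{-1}$ on both sides shows that the new tuple satisfies $G+G^\dagger+\sum_lc_l^\dagger c_l=0$.
\end{proof}

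\section{Minimal memory: omitted proofs}

Throughout, $n=D-1$ and $e_0,\dots,e_n$ is the standard basis.
The shift $J$ is defined by $Je_j=e_{j+1}$ for $j<n$ and $Je_n=0$.

\subsection{The lower bound: proof of Theorem~\ref{t:lower}}\label{a:lower}

The complex span of an ensemble is invariant under $\LL$ and contains a rank-one matrix.
If $\LL$ is spreading, this span has dimension at least $N$, so $K(\LL)\ge N$.

\paragraph{An algebraic condition}
Identify matrices with $\C^D\otimes\C^D$ through $xy^{\mathsf T}\leftrightarrow x\otimes y$.
Then $M_{G,c}=G\otimes I+I\otimes\bar G+\sum_lc_l\otimes\bar c_l$.
Consider the triples $(M,[x],[y])$, with $[x],[y]$ in projective space, for which the vectors $M^j(x\otimes y)$, $0\le j<N$, are dependent.
They form a Zariski-closed set.
Projection along a projective variety is a closed map, so the non-spreading maps form a Zariski-closed set $Z$.
Its preimage in $\Theta_L$ is a real algebraic set.
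It remains to find one spreading Lindbladian.

\paragraph{A spreading map}
Identify $e_j\otimes e_k$ with $z^{j+Dk}$ in $\C[z]/(z^{D^2}-z)$.
Multiplication by $z$ is
\[
M_0=J\otimes I+e_0e_n^{\mathsf T}\otimes J+e_1e_n^{\mathsf T}\otimes e_0e_n^{\mathsf T}.
\]
The polynomial $z^{D^2}-z$ has $D^2$ simple roots, and evaluation at these roots diagonalizes $M_0$.
Hence the cyclic subspace generated by a polynomial $f$ has dimension equal to the number of roots at which $f\ne0$.

A nonzero product vector is a polynomial $f(z)=x(z)y(z^D)$, with $x,y$ nonzero of degree at most $n$.
The map $z\mapsto z^D$ is an involution of the set of roots.
So each factor vanishes at no more than $n$ roots, and $f$ is nonzero at $D^2-2n=N$ or more.
Thus $M_0\notin Z$.

\paragraph{A spreading Lindbladian}
Choose a polynomial $p$ that vanishes on $Z$ but not at $M_0$.
For $L\ge2$, the polynomial
\[
(G,c,G',c')\longmapsto p\Bigl(G\otimes I+I\otimes G'+\sum_lc_l\otimes c_l'\Bigr)
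\]
is nonzero, because $M_0$ has this form.
A nonzero polynomial in $(u,v)$ cannot vanish at all points $(u,\bar u)$.
So $M_{G,c}$ is spreading on a nonempty open set of tuples $(G,c)$.
By Lemma~\ref{l:normal}, this set contains an irreducible tuple, and \eqref{e:change} turns it into a spreading Lindbladian.

\paragraph{A fixed Hamiltonian}
Fix $H$, let $L\ge3$, and let $(H',c_1,c_2)$ define a spreading Lindbladian $\LL'$.
Put $c_3=\delta(H'-H)+(i/\delta)I$ with $\delta>0$, and $c_l=0$ for $l>3$.
The third channel contributes $-i[H'-H,\cdot\,]+O(\delta^2)$.
So the Lindbladian of $(H,c)$ tends to $\LL'$ as $\delta\to0$.
Since $Z$ is closed, it is spreading for small $\delta$.
The exceptional algebraic set of $c$ is therefore proper. \qed

\subsection{Choosing the states: proof of Proposition~\ref{p:config}}\label{a:config}

Section~\ref{s:example} proves the case $n=2$.
Suppose $\Lambda$, $R$ and $\phi_1,\dots,\phi_{n^2+1}$ satisfy (a)--(c) for some $n\ge2$.

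\paragraph{The new map}
Multiplication by $z+w$ is injective.
If $X\in\HH_n$ and $(z+w)X\in\HH_n$, comparing degrees in each variable gives $X\in\HH_{n-1}$.
By (a), the rule $\Lambda((z+w)X):=R\Lambda(X)$ therefore extends $\Lambda$ consistently to $\HH_n+(z+w)\HH_n$.
Fix any further linear extension to $\HH_{n+1}$, still denoted $\Lambda$.

For distinct nonzero $a,a'\in\C$, define
\[
\Lambda'(X):=\bigl(\Lambda(X),\,X(a,\overline{a'})\bigr)\in\R^{2n}\times\C,\qquad X\in\HH_{n+1}.
\]
Then (a) holds for $\Lambda'$, with $R$ acting on the first component and multiplication by $a+\overline{a'}$ on the second.

\paragraph{Condition (b)}
The rational function $\phi_1/\phi_2$ is not constant, so its argument is not constant.
Hence the numbers $\phi_1(a)\overline{\phi_1(a')}$ and $\phi_2(a)\overline{\phi_2(a')}$ are independent over $\R$ for all $(a,a')$ outside a proper real algebraic set.
For such a pair, the second component of $\Lambda'$ maps $\HH_n\cap\ker\Lambda$ onto $\C$.
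The first component maps $\HH_n$ onto $\R^{2n}$, so $\Lambda'$ satisfies (b).
In particular,
\[
\dim\ker\Lambda'=(n+2)^2-(2n+2)=(n+1)^2+1.
\]
From now on, take such a pair with both $|a|$ and $|a'|$ large.

\paragraph{Spanning}
Let $q_a=(1-z/a)(1-w/\bar a)$, and define $\Lambda_a(X)=\Lambda(q_aX)$ for $X\in\HH_n$.
As $a\to\infty$, $\Lambda_a$ tends to the original $\Lambda$.
By the implicit function theorem, $\Lambda_a$ has regular zeros $\psi_j$ close to the $\phi_j$.
The matrices $\psi_j\psi_j^\dagger$ are independent and $\Lambda_a$ is onto, so they form a basis of $\ker\Lambda_a$.

The polynomials $(z-a)\psi_j$ are monic of degree $n+1$.
Their outer products are $|a|^2q_a\psi_j\psi_j^\dagger$, which span the subspace $E_a:=q_a\ker\Lambda_a$ of $\ker\Lambda'$.
The same construction at $a'$ gives $E_{a'}\subset\ker\Lambda'$.

Since $q_a$ and $q_{a'}$ are coprime,
\[
E_a\cap E_{a'}=\{q_aq_{a'}Y:\;Y\in\HH_{n-1},\ \Lambda(q_aq_{a'}Y)=0\}.
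\]
The map $Y\mapsto\Lambda(q_aq_{a'}Y)$ is close to the restriction of $\Lambda$ to $\HH_{n-1}$, so it is onto by (b).
The intersection thus has dimension $n^2-2n$, and
\[
\dim(E_a+E_{a'})=2(n^2+1)-(n^2-2n)=(n+1)^2+1 .
\]
So the outer products just constructed span $\ker\Lambda'$, and we may select a basis among them.

\paragraph{Regularity}
The roots of $\psi_j$ stay bounded as $a\to\infty$, so $\psi_j(a)$ and $\psi_j(a')$ are nonzero.
In particular $(\alpha,\psi)\mapsto(z-\alpha)\psi$ is a local diffeomorphism onto monic polynomials near $(z-a)\psi_j$.
In these coordinates, the second component of $\Lambda'$ is
\[
(a-\alpha)\psi(a)\,\overline{(a'-\alpha)\psi(a')}.
\]
Its differential at $(a,\psi_j)$ is a nonzero multiple of $d\alpha$.
At $\alpha=a$ the first component is $|a|^2\Lambda_a(\psi\psi^\dagger)$, whose differential in $\psi$ is invertible.
The full differential is therefore invertible.
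The zeros constructed at $a'$ are handled in the same way, with $d\bar\alpha$ in place of $d\alpha$.
This proves (c) for $n+1$. \qed

\subsection{Attaining the bound: proof of Theorem~\ref{t:sharp}}\label{a:sharp}

Take $\Lambda$, $R$ and $P_j=\phi_j\phi_j^\dagger$, $j=1,\dots,N$, from Proposition~\ref{p:config}.
Put
\[
E=\ker\Lambda,\qquad \rho=\frac1N\sum_jP_j,\qquad \beta(X)=X_{nn},\qquad E_0=E\cap\ker\beta .
\]
The $\phi_j$ are monic, so $\beta(P_j)=\beta(\rho)=1$.
They span $\C^D$, since otherwise $\dim E\le n^2$.
Hence $\rho$ is positive definite.

\paragraph{Separating the spectrum}
Let $E_1=E\cap\HH_{n-1}$, a subspace of $E_0$.
Multiplication by $z+w$ maps $\HH_{n-1}$ into $\ker\beta$, and by (a) it maps $E_1$ into $E_0$.
I claim that this map $E_1\to E_0$ has an extension $\Psi:E_0\to E_0$ sharing no eigenvalue with $R$.

For any $\lambda\in\C$, multiplication by $z+w-\lambda$ is injective on the complexification of $E_1$.
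So it extends to an invertible map on the complexification of $E_0$.
Thus $\det(\Psi-\lambda)$ is a nonzero polynomial on the affine space of complex extensions, and hence on that of real extensions.
Since $R$ has finitely many eigenvalues, the claim follows.

By (b), $\ker\beta=\HH_{n-1}+E_0$, and these two spaces meet in $E_1$.
We may therefore extend $\Psi$ to $\HH_n=\R\rho\oplus\ker\beta$ by setting $\Psi X=(z+w)X$ on $\HH_{n-1}$ and $\Psi\rho=0$.
Then $\Psi$ preserves $\ker\beta$, and $\Lambda\Psi=R\Lambda$.
Define
\[
M_tX:=t\,\beta(X)\rho+\Psi X .
\]
This map acts as $t$ on $\R\rho$ and as $\Psi$ on $\ker\beta$.
It preserves $E$ and induces $R$ on $\HH_n/E$.

\paragraph{Persistence}
I claim there are $\delta,t_0>0$ such that every real-linear $M$ on $\HH_n$ with $\|M-M_t\|\le\delta$, for some $t\ge t_0$, sustains a set of size $N$.

Fix a contour, symmetric under conjugation, that encloses the eigenvalues of $R$ and leaves those of $\Psi|_{E_0}$ outside.
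For large $t$, the resolvent of $M_t$ is bounded on this contour uniformly in $t$.
The associated spectral projection $\Pi$ has kernel $E$, so $\Lambda\Pi=\Lambda$.
For small $\delta$, the corresponding projection $\Pi'$ of $M$ is real, has the same rank, and satisfies $\|\Pi'-\Pi\|=O(\delta)$ uniformly in $t$.

The map $\Lambda\Pi'$ is within $O(\delta)$ of $\Lambda$, so it is onto.
By dimension, its kernel is the $M$-invariant subspace $E'=\ker\Pi'$.
By (c) and the implicit function theorem, $E'$ has a basis $P_j'=\phi_j'\phi_j'^\dagger$, with $\phi_j'$ monic and $P_j'\to P_j$ as $\delta\to0$.
For each $k$,
\[
t^{-1}MP_k'\in E',\qquad t^{-1}MP_k'=\rho+O(1/t).
\]
So the coordinates of $t^{-1}MP_k'$ in the basis $(P_j')$ all tend to $1/N$ as $\delta\to0$ and $t\to\infty$.
They are eventually positive, which proves the claim.

\paragraph{Realization with $D$ channels}
The map $X\mapsto\Psi X-JX-XJ^\dagger$ vanishes on $\HH_{n-1}=\{X\in\HH_n:Xe_n=0\}$.
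It therefore equals $\tau(Xe_n)$ for some real-linear $\tau:\C^D\to\HH_n$.
The map $T(y)=\frac12(\tau(y)-i\tau(iy))$ is complex-linear, and $T(y)+T(y)^\dagger=\tau(y)$.

Write $\rho=\sum_{l=1}^Dr_lr_l^\dagger$.
The $r_l$ form a basis, so $T(y)=\sum_l(d_ly)r_l^\dagger$ for some matrices $d_l$.
Set
\[
G=J,\qquad c_l=t^{1/2}r_le_n^\dagger+t^{-1/2}d_l\quad(l\le D),\qquad c_l=0\quad(l>D).
\]
For Hermitian $X$, expanding gives
\[
M_{G,c}X=M_tX+t^{-1}\sum_ld_lXd_l^\dagger .
\]
Fix $t\ge t_0$ so large that the last term, as a map, has norm below $\delta/2$.
Then every tuple in an open neighborhood $U$ of $(G,c)$ sustains a set of size $N$.

\paragraph{Conclusion}
By Lemma~\ref{l:normal}, some change \eqref{e:change} maps $U$ onto an open set of tuples that contains an irreducible Lindbladian.
All nearby Lindbladians are irreducible and satisfy $K\le N$.
Removing the closed, nowhere dense set of Theorem~\ref{t:lower} leaves a nonempty open set on which $K=N$.
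The last assertion of the theorem follows from this and Theorem~\ref{t:lower}. \qed

\section{Typical systems: proof of Theorem~\ref{t:random}}\label{a:random}

The lower bound holds almost surely by the second part of Theorem~\ref{t:lower}.
For the upper bound I use two standard Gaussian estimates, whose proofs are the same for real and complex entries \citep[Chapters 4 and 5]{V}.
There are absolute constants $C_0,a_0>0$ such that, for a $p\times q$ standard Gaussian matrix $Y$ with $p\ge q$ and any $s>0$:
\begin{itemize}
\item all singular values are within $C_0\sqrt q+s$ of $\sqrt p$, except with probability $2e^{-a_0s^2}$, and $\mathbb E\|Y\|\le C_0\sqrt p$;
\item a function of $Y$ that is $1$-Lipschitz for the Hilbert--Schmidt norm is within $s$ of its mean, except with probability $2e^{-a_0s^2}$.
\end{itemize}
Here $\|\cdot\|$ is the operator norm.
Throughout, $D$ is large.
An event is called \emph{likely} if it fails with probability at most $e^{-a'D}$, for some $a'>0$ depending only on $\varepsilon$.

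\paragraph{The ensemble}
Stack the $c_l$ into an $LD\times D$ matrix $c$, and let $\Gamma=c^\dagger c=\sum_lc_l^\dagger c_l$.
By the first estimate with $s=\sqrt D$, it is likely that $\|\Gamma-I\|=O(L^{-1/2})$.
So there is $b=b(\varepsilon)\ge1$ for which it is likely that
\[
B:=-\tfrac D2(\Gamma-I)\quad\text{satisfies}\quad\|B\|\le b .
\]
By unitary invariance, $c=U\Gamma^{1/2}$, where $U$ is a uniformly random isometry independent of $\Gamma$.
Condition on a value of $\Gamma$ with $\|B\|\le b$.

Let $k=k(\varepsilon)$ be an integer to be chosen.
Split an orthonormal eigenbasis of $\Gamma$ into $m=\lceil D/k\rceil$ groups of size at most $k$.
They span subspaces $F_1,\dots,F_m$, with orthogonal projections $I_1,\dots,I_m$.

Call a matrix \emph{well conditioned} on a subspace if it is supported there and is either zero or positive definite there with condition number at most $6+10b+10b^2$.
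Such matrices of trace one form a compact subset of the interior of the positive cone on that subspace.
Each is interior to the cone of finitely many pure states.
By compactness, a single finite set of pure states has a cone containing all of them.
Its size depends only on $b$ and the dimension of the subspace.

Let $S$ be the union of such sets over all subspaces $F_g$ and $F_g\oplus F_h$.
Then $S$ depends only on $\Gamma$, and $|S|\le CD^2$.

\paragraph{Estimates at one state}
Fix $P=\phi\phi^\dagger\in S$.
Let $W=D\sum_lc_lPc_l^\dagger$ and $W_{gh}=I_gWI_h$.
I claim it is likely that
\begin{equation}\label{e:dom}
\|W_{gg}-I_g\|\le\tfrac1{10},\qquad\sum_{h\ne g}\|W_{gh}\|\le\tfrac1{10}\qquad\text{for all }g.
\end{equation}
The vector $c\phi$ is uniform on the sphere of squared radius $\langle\phi,\Gamma\phi\rangle=1+O(1/D)$.
So we may write
\[
W=\theta\,YY^\dagger/L,\qquad\theta=\langle\phi,\Gamma\phi\rangle\,LD/\tr(YY^\dagger),
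\]
where $Y$ is a $D\times L$ standard Gaussian matrix in the chosen eigenbasis.
Let $Y_g$ be its rows in group $g$.
It is likely that $|\theta-1|\le0.01$ and that all singular values of every $Y_g$ lie in $[0.99\sqrt L,\,1.01\sqrt L]$.
This gives the first bound in \eqref{e:dom}.

Given $Y_g$, we have $Y_gY_h^\dagger=(Y_gY_g^\dagger)^{1/2}Z_h$ for $h\ne g$.
Here the $Z_h$ are independent standard Gaussian matrices with at most $k$ rows and columns.
The sum $\sum_{h\neq g}\|Z_h\|$ has mean at most $C_0m\sqrt k$ and is $\sqrt m$-Lipschitz.
It thus exceeds $(C_0+1)m\sqrt k$ with probability at most $2e^{-a_0mk}\le2e^{-a_0D}$.
Since $m\le2D/k$, it is likely that for all $g$,
\[
\sum_{h\ne g}\|W_{gh}\|\le\frac{2(C_0+1)m\sqrt k}{\sqrt L}\le\frac{4(C_0+1)}{\sqrt{k\varepsilon}}.
\]
Choose $k$ so that the last quantity is at most $1/10$.
This proves the claim.
By a union bound, it is likely that \eqref{e:dom} holds for all $P\in S$ at once.

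\paragraph{The rates}
Assume this event, and fix $P\in S$.
Then $D(\LL P+P)=W+BP+PB^\dagger$.
Decompose
\[
W=\sum_{g<h}\Bigl(W_{gh}+W_{hg}+2\|W_{gh}\|(I_g+I_h)\Bigr)+\sum_gV_g,
\qquad V_g:=W_{gg}-2\sum_{h\ne g}\|W_{gh}\|\,I_g .
\]
On $F_g\oplus F_h$, the term in parentheses has spectrum in $[\|W_{gh}\|,\,3\|W_{gh}\|]$.
On $F_g$, the matrix $V_g$ has spectrum in $[0.7,\,1.1]$.
All these terms are well conditioned, so they belong to $\cone(S)$.

The state $P$ is supported on some $F_g\oplus F_h$, and $B$ preserves this subspace.
Let $s=2b^2$.
Expanding $(sI+B)P(sI+B)^\dagger\succeq0$ gives
\[
BP+PB^\dagger+sP\succeq-s^{-1}BPB^\dagger\succeq-\tfrac12(I_g+I_h).
\]
So on that subspace, $V_g+V_h+BP+PB^\dagger+sP$ has spectrum in $[0.2,\;1.1+2b+2b^2]$.
It is well conditioned too.
Adding the remaining terms of the decomposition, we obtain
\[
D\,\LL P+(D+s)P\in\cone(S).
\]
Thus $S$ is sustained by $\LL$, and $K(\LL)\le|S|\le CD^2$. \qed

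\end{document}
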